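# Coloring Eulerian triangulations and quadrangulations at the optimal edge-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the orientable surface of genus $g$, edge-width $O(\log g)$ suffices to 4-color every Eulerian triangulation and to 3-color every map with even faces. This order of magnitude is optimal. Previously no explicit bound in general genus was known for the first problem, and the best bound for the second was $O(g\log g)$. We also find the optimal error term in the coloring–flow duality theorem of DeVos, Goddyn, Mohar, Vertigan and Zhu. These results follow from a coarsening theorem for arbitrary embedded graphs. Finally, we prove the conjecture of Briański, Král', Lamaison and Shu that every Eulerian triangulation of the torus with representativity at least 8 is 4-colorable.

## 1. Introduction

Throughout, $S$ is the closed orientable surface of genus $g\ge1$. A *map* is a finite connected graph, with loops and parallel edges allowed, embedded in $S$ so that every face is an open disc. Its *edge-width* $\mathrm{ew}(G)$ is the length of a shortest non-contractible cycle. Triangulations are simple graphs, and their edge-width equals their representativity. A triangulation is *Eulerian* if all degrees are even.

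The *circular chromatic number* $\chi_c(G)$ is the least $q\ge 2$ for which $V(G)$ can be mapped to $\mathbb R/\mathbb Z$ with adjacent vertices at distance at least $1/q$. It satisfies $\chi=\lceil\chi_c\rceil$. The *circular flow number* $\phi_c(G^*)$ of the dual graph is the least $q$ for which $G^*$ has a circulation $f$ with $1\le|f|\le q-1$.

### Previous results

Three classical theorems hold for maps whose edge-width is large enough in terms of $g$.

- **Eulerian triangulations are 4-colorable** (Hutchinson, Richter and Seymour [10]). No explicit bound was given, and the bounds implicit in the proof are enormous [3]. For the torus, Briański, Král', Lamaison and Shu [3] proved that edge-width 10 suffices and 7 does not. They conjectured that 8 suffices.
- **Maps with even faces are 3-colorable** (Hutchinson [9]). Her bound is exponential in $g$. Bang, Dvořák, Heath and Lidický [2] improved it to $O(g\log g)$, and obtained $O(g^{4/3})$ for all triangle-free graphs.
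- **Coloring–flow duality holds approximately**: $\chi_c(G)\le\phi_c(G^*)+\varepsilon$, with the required edge-width also depending on $\varepsilon$ (DeVos, Goddyn, Mohar, Vertigan and Zhu [5]).

For 5-coloring and several list-coloring problems, Postle and Thomas [13] showed that edge-width $O(\log g)$ suffices. Their method does not distinguish orientable from non-orientable surfaces, whereas the first two theorems above fail on the projective plane.

### New results

We determine the dependence on the genus in all three theorems.

**Theorem 1.** There is an absolute constant $C$ such that every map $G$ on $S$ with $\mathrm{ew}(G)\ge C\log(g+1)$ satisfies the following.

- (a) If $G$ is an Eulerian triangulation, then $G$ is 4-colorable.
- (b) If all faces of $G$ are even, or more generally if $G$ has no contractible odd cycle of length less than 13, then $G$ is 3-colorable.

**Theorem 2.** There is an absolute constant $K$ such that every loopless map $G$ on $S$ satisfies
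$$\frac1{\phi_c(G^*)}-\frac1{\chi_c(G)}\le \frac{K\log(g+1)}{\mathrm{ew}(G)}.$$

Both theorems are optimal up to the values of $C$ and $K$ (Section 6). On the torus we obtain the exact threshold, proving the conjecture of [3].

**Theorem 3.** Every Eulerian triangulation of the torus with representativity at least 8 is 4-colorable.

Theorems 1 and 2 rest on a result about arbitrary maps. For a closed curve $\gamma$, let $\ell_G(\gamma)$ be the least length of a closed walk in $G$ freely homotopic to $\gamma$.

**Theorem 4 (coarsening).** There is an absolute constant $K$ such that for every map $G$ on $S$ there is a map $H$ on $S$ with
$$\ell_H(\gamma)\le\delta(G)\,\ell_G(\gamma)\quad\text{for all }\gamma,\qquad\text{where }\ \delta(G)=\frac{K\log(g+1)}{\mathrm{ew}(G)}.$$

We use it as follows. On any map $H$, the topological obstruction to a coloring can be removed by a correction of bounded size on each edge. Theorem 4 lets us transfer this correction to $G$, where it has size only $O(\delta(G))$ on each edge.

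## 2. Preliminaries

A *cochain* is a function $\xi$ on directed edges that changes sign when an edge is reversed. We write $\xi(W)$ for its sum along a walk $W$. A *cocycle* is a cochain that sums to zero around every face. A *coboundary* has the form $\xi(uv)=p(v)-p(u)$. On any map, cocycles modulo coboundaries form the cohomology group $H^1(S)$. Since $S$ is orientable, the cocycles of $G$ are exactly the circulations of $G^*$.

We use three standard facts.

**(F1)** Let $D$ be a set of directed edges. If $\xi(W)\le\lambda|W|$ for every closed walk $W$ in $D$, then adding a coboundary makes $\xi\le\lambda$ on $D$. The coboundary can be taken integral if $\xi$ and $\lambda$ are. (Use shortest-path potentials for the lengths $\lambda-\xi$.) If $D$ contains all directed edges, the conclusion is $|\xi|\le\lambda$.

**(F2)** The cocycles obeying given integer upper and lower bounds form a polytope with integral vertices. In particular, for every real cocycle $\theta$ there is an integral cocycle $z$ with $|\theta-z|<1$.

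**(F3)** (Tutte) Every $\mathbb Z_3$-valued cocycle is the reduction of an integral cocycle with values in $[-2,2]$. (Lift it to an integral circulation $y$, round $y/3$ to $z$ by (F2), and take $y-3z$.)

We also use that every closed walk of length less than $\mathrm{ew}(G)$ is contractible.

## 3. The coarsening theorem

The proof has three steps. We first bound the diameter. We then find polynomially many short paths from which every closed walk can be assembled up to homotopy. Finally, we contract trees so that each of these paths shrinks to $O(\log (g+1))$ edges.

### 3.1 Bounding the diameter

We use a minimality argument of the kind familiar from irreducible triangulations (see [4]).

**Lemma 5.** If $G$ is a map on $S$ with $\mathrm{ew}(G)\ge L$, where $L\ge3$ is an integer, then there is a map $G'$ on $S$ with $\mathrm{ew}(G')\ge L$, with $\ell_{G'}\le\ell_G$, and with diameter less than $18gL$.

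*Proof.* Among maps with the first two properties, choose $G'$ with the fewest vertices. Contracting any non-loop edge must then create a non-contractible cycle shorter than $L$. Hence every vertex lies on a non-contractible cycle of length exactly $L$.

Suppose the diameter is at least $18gL$. Then there are $9g+1$ vertices at pairwise distance at least $2L$. They lie on non-contractible $L$-cycles at pairwise distance at least $L$.

Disjoint non-contractible simple closed curves fall into at most $3g-2$ unoriented homotopy classes, and two homotopic ones cobound an annulus. So four of our cycles, $C_0,C_1,C_2,C_3$, lie in this order in an annulus $A$ bounded by $C_0$ and $C_3$.

A cycle in $A$ has winding number $0$ or $\pm1$, and in the latter case its length is at least $L$. So the winding number $w$ satisfies $L|w(W)|\le|W|$ for every closed walk $W$ in $A$. By (F1), there is an integral cochain $\xi$ on the edges in $A$ with $|\xi|\le1$ and $\xi(W)=Lw(W)$ for all such $W$.

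Integrating $\xi$ and extending over the faces gives a continuous function $\varphi:A\to\mathbb R/L\mathbb Z$. View the target as an $L$-cycle. Then $\varphi$ sends each edge to an edge or a vertex, and it is an isomorphism on both $C_1$ and $C_2$.

Delete the open annulus between $C_1$ and $C_2$, and glue $C_1$ to $C_2$ by matching the values of $\varphi$. This gives a map $G''$, with fewer vertices, on a surface $S'$. Define $q:S\to S'$ by $\varphi$ on the deleted annulus and by the identity elsewhere. It collapses an annulus onto a circle by a homotopy equivalence. Hence $q$ is a homotopy equivalence, and so is homotopic to a homeomorphism. Identify $S'$ with $S$ by this homeomorphism. Since $q$ does not lengthen walks, $\ell_{G''}\le\ell_{G'}$.

Consider a cycle of $G''$ shorter than $L$. If it avoids the glued cycle, then it comes from a cycle of $G'$ and is contractible. Otherwise it cannot reach $C_0\cup C_3$, so it lies in the annulus $q(A)$. The function $\varphi$ descends to this annulus and shows that the cycle has winding number zero. Thus $\mathrm{ew}(G'')\ge L$, contradicting minimality. ∎

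### 3.2 Few paths suffice

**Lemma 6.** Let $G$ have edge-width at least $L\ge300$ and diameter less than $18gL$. Put $r=\lfloor L/300\rfloor$. There is a family $\mathcal P$ of $O(g^{12})$ paths, each of length at most $3r$, such that every non-contractible closed walk $W$ is freely homotopic to a concatenation of at most $4|W|/r$ paths from $\mathcal P$.

*Proof.* Take a breadth-first spanning tree of $G$, and a spanning tree of $G^*$ that crosses none of its edges. Exactly $2g$ edges are left over. Let $J$ consist of these edges and the tree paths from their ends to the root. Then $J$ has at most $72g^2L$ edges. Cutting $S$ along $J$ gives a closed disc $D$ with boundary length at most $144g^2L$.

Since $L\le600r$, we can choose $O(g^2)$ boundary vertices of $D$, called *portals*, so that every boundary vertex is within $r$ steps of a portal. For each pair of portals, fix a shortest path between them in the cut-open graph on $D$. Cut it into as few pieces of length at most $3r$ as possible. Each such path has $O(g^2)$ pieces.

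Let $X\subseteq V(G)$ consist of the images of the portals and of the ends of all pieces, so that $|X|=O(g^6)$. For each ordered pair of vertices of $X$ at distance at most $3r$ in $G$, put a shortest path between them into $\mathcal P$. Since $6r<L$, every walk of length at most $3r$ with both ends in $X$ is homotopic, with ends fixed, to a member of $\mathcal P$.

Let $W$ be non-contractible, of length $n$. It meets $V(J)$, so we start it there. Split it greedily as $A_1B_1\cdots A_tB_t$:

- $A_i$ runs to the last visit to $V(J)$ within the next $r$ steps, and may be trivial;
- $B_i$ runs to the following visit to $V(J)$, except that $B_t$ is trivial, where $A_t$ is the walk that reaches the end of $W$.

For $i<t$ we have $|A_i|+|B_i|>r$, so $t\le n/r+1$.

Each $B_i$ is the image of a walk in $D$ between boundary vertices. Extend this walk at both ends to portals, using at most $r$ edges at each end. Compensate by adding the reversed extensions to the neighboring walks $A_j$.

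Each extended $A_i$ has length at most $3r$ and has its ends in $X$. Each extended $B_i$ is homotopic in $D$ to one of the fixed shortest paths, which has at most $(|B_i|+2r)/(3r)+1$ pieces. So the number of members of $\mathcal P$ needed is at most
$$\frac n{3r}+\frac{8t}3\le\frac{3n}r+\frac83\le\frac{4n}r.\qquad∎$$

### 3.3 Shortening many paths at once

The intervals and detours in the next proof are adapted from Filtser's analysis of Steiner point removal [7]. We choose the radii by a deterministic weight argument.

**Lemma 7.** Let $m,s$ be positive integers. Let $\mathcal P$ be a family of at most $2^m$ paths in a graph $G$, each with at most $ms$ vertices. Then $G$ contains vertex-disjoint trees of radius at most $32ms$ with the following property. The vertices of each $P\in\mathcal P$ can be partitioned into at most $3m$ subpaths, each having both ends in one tree.

*Proof.* Partition the vertices of each $P$ into at most $m$ subpaths with at most $s$ vertices each. Call these the *live intervals* of $P$, and call their vertices *live for $P$*.

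We build the trees one at a time. Let $U$ be the set of vertices not yet in a tree. All live vertices will remain in $U$. Let $k(P)$ be the current number of live intervals of $P$, and let $t(P)$ be the number of *detours* of $P$ created so far, initially zero. Give $P$ the weight
$$2^{t(P)}4^{k(P)}\ge1.$$
The total weight is initially at most $8^m$. We ensure that it never increases.

While some vertex $v$ is live for some path, proceed as follows. Let $B_j$ be the ball of radius $js$ about $v$ in $G[U]$. Let $\mu_j$ be the total weight of the paths with a live vertex in $B_j$. We have $1\le\mu_j\le8^m$ for all $j\ge0$, and $(15/14)^{32}>8$. So some $j$ with $1\le j\le32m$ satisfies
$$\mu_j\le\tfrac{15}{14}\mu_{j-1}.$$
Take a breadth-first tree of $B_j$ rooted at $v$ as the next tree.

For each $P$ with a live vertex in $B_j$, let $a$ and $b$ be the first and last such vertices on $P$. Declare $P[a,b]$ a detour, and remove its vertices from the live intervals of $P$. At most one interval is split in two, so the weight of $P$ is multiplied by at most 8.

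Suppose that $P$ had a live vertex in $B_{j-1}$. Then the whole interval containing that vertex lies in $B_j$ and disappears. No interval is split, since a split interval would be the only one meeting $P[a,b]$. So in this case the weight of $P$ is at least halved. The total weight therefore changes by at most
$$-\tfrac12\mu_{j-1}+7(\mu_j-\mu_{j-1})\le0.$$

When the process ends, $2^{t(P)}\le8^m$, so each $P$ has at most $3m$ detours. They cover its vertices. The ends of each detour lie outside all earlier detours, so any two are nested or disjoint. The maximal detours form the required partition. ∎

### 3.4 Proof of Theorem 4

Let $L=\mathrm{ew}(G)$. Choose a positive integer $m=O(\log(g+1))$, depending only on $g$, such that $2^m$ exceeds the bound on $|\mathcal P|$ in Lemma 6. Choose $K$ so that $K\log(g+1)\ge7200m$ for all $g$. If $L<300m$, take $H=G$.

Otherwise $r=\lfloor L/300\rfloor\ge m$. Replace $G$ by the map from Lemma 5, and take $\mathcal P$ from Lemma 6. Apply Lemma 7 with $s=\lceil(3r+1)/m\rceil$. Since $ms\le4r$, the trees have radius at most $128r$. Let $H$ be the map obtained by contracting them.

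For $P\in\mathcal P$, replace each subpath in its partition by the tree path with the same ends. This preserves the homotopy class, because the two paths have total length at most $259r<L$. The resulting walk has fewer than $3m$ edges outside the trees. Hence, for non-contractible $\gamma$,
$$\ell_H(\gamma)\le3m\cdot\frac{4\ell_G(\gamma)}r\le\frac{7200m}L\,\ell_G(\gamma).$$
For contractible $\gamma$, both sides are zero. ∎

## 4. Coloring–flow duality and 3-colorings

**Corollary 8.** For every map $G$ and every $\theta\in H^1(S;\mathbb R)$, there is a cocycle $\eta$ on $G$ with $|\eta|\le\delta(G)$ whose class differs from $\theta$ by an integral class.

*Proof.* Take $H$ from Theorem 4 and represent $\theta$ by a cocycle on $H$. By (F2), there is an integral cocycle $z$ on $H$ with $|\theta-z|<1$. For every $\gamma$,
$$|(\theta-z)(\gamma)|\le\ell_H(\gamma)\le\delta(G)\ell_G(\gamma).$$
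Represent the class of $\theta-z$ on $G$ and apply (F1). ∎

**Proof of Theorem 2.** Let $q=\phi_c(G^*)$, and let $f$ be a circulation of $G^*$ with $1\le|f|\le q-1$. Then $\theta=f/q$ is a cocycle of $G$ whose values are at distance at least $1/q$ from $\mathbb Z$. Take $\eta$ from Corollary 8. The cocycle $\theta-\eta$ has an integer sum on every closed walk, so it integrates to a function $V(G)\to\mathbb R/\mathbb Z$. Adjacent vertices receive points at distance at least $1/q-\delta(G)$. ∎

From now on, fix $C$ so large that the hypothesis of Theorem 1 implies $\delta(G)<1/32$ and $\mathrm{ew}(G)\ge13$.

**Proof of Theorem 1(b).** The hypotheses exclude loops. If all faces are even, then $G^*$ is Eulerian and $\phi_c(G^*)=2$. Theorem 2 gives $1/\chi_c(G)>1/2-1/32>1/3$.

In the general case, $G$ has no odd cycle shorter than 13. An edge cut of $G^*$ corresponds to an edge-disjoint union of cycles of $G$. So every odd edge cut of $G^*$ has at least 13 edges. Lovász, Thomassen, Wu and Zhang [12] proved that, for every integer $p\ge1$, a graph whose odd edge cuts all have at least $6p+1$ edges has circular flow number at most $2+1/p$. Thus $\phi_c(G^*)\le5/2$, and $1/\chi_c(G)>2/5-1/32>1/3$. ∎

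## 5. Eulerian triangulations

Let $G$ be an Eulerian triangulation of $S$, and let $\widetilde G$ be its lift to the universal cover of $S$. Color one face with $1,2,3$ and propagate the colors across edges. All degrees are even and the cover is simply connected, so this gives a proper 3-coloring $\kappa$ of $\widetilde G$, unique up to permuting the colors. Hence there is a homomorphism $\rho:\pi_1(S)\to S_3$, the *monodromy*, with
$$\kappa(\gamma v)=\rho(\gamma)\kappa(v).$$

Since $S_3$ is non-abelian, we replace real cocycles by homomorphisms to a free group. For a free group $F$ with a fixed finite basis, let $\|w\|$ denote the cyclically reduced length of $w$.

**Lemma 9.** Suppose $\rho=\sigma\circ\psi$ for homomorphisms $\psi:\pi_1(S)\to F$ and $\sigma:F\to S_3$, and that $\|\psi(\gamma)\|\le\lambda\ell_G(\gamma)$ for all $\gamma$. If $\lambda<1/4$, then $G$ is 4-colorable. If $\sigma$ sends every basis element to a transposition, then $\lambda<1/3$ suffices.

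*Proof.* Let $k=4$ in the first case and $k=3$ in the second. Let $\Omega$ be a bouquet of circles of length one, one for each basis element of $F$.

*Step 1: a $\lambda$-Lipschitz function.* This is White's argument for Lipschitz maps between graphs (see [8]). Give the edges of $G$ length one. Consider continuous functions $f:G\to\Omega$ in the homotopy class given by $\pi_1(G)\to\pi_1(S)\to F$. By the Arzelà–Ascoli theorem, the least Lipschitz constant $\Lambda$ in this class is attained. We may assume that every edge is sent to a reduced path at constant speed.

Call an edge *tense* if its image has length $\Lambda$, and choose an optimal $f$ with the fewest tense edges. We claim that $\Lambda\le\lambda$, and may assume $\Lambda>0$.

Let $v$ be incident with a tense edge. If the images of all tense edges at $v$ left $f(v)$ in the same direction, we could move $f(v)$ slightly in that direction. These edges would cease to be tense, and no new tense edge would appear. This contradicts the choice of $f$.

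We can therefore walk indefinitely along tense edges without backtracking in $\Omega$. When a directed edge repeats, we obtain a closed walk $W$ with cyclically reduced image. Then $\Lambda|W|=\|\psi(W)\|\le\lambda|W|$, which proves the claim.

*Step 2: rounding.* Subdivide each circle of $\Omega$ into $k$ equal edges. Move the image of each vertex of $G$ to a nearest vertex of the subdivision. Lifting gives a function $\tilde f$ from $V(\widetilde G)$ to the vertices of the subdivided Cayley tree $T$ of $F$, with $\tilde f(\gamma v)=\psi(\gamma)\tilde f(v)$. Adjacent vertices have images at distance at most $\lambda+1/k<2/k$. Their images are therefore equal or adjacent in $T$.

*Step 3: palettes.* As in [3], we use the fourth color to permute the other three. A *palette* is an injection $\{1,2,3\}\to\{1,2,3,4\}$. Two palettes are *close* if they differ in at most one argument. If $j,j'$ are close and $i\ne i'$, then $j(i)\ne j'(i')$.

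The identity can be changed into any transposition in three steps between close palettes, and into any 3-cycle in four:
$$123\to423\to413\to213,\qquad123\to423\to421\to431\to231.$$
For each basis element $a$, place such a sequence from the identity to $\sigma(a)^{-1}$ along the path from $1$ to $a$ in $T$, repeating palettes if necessary. Extend to all vertices of $T$ by $j_{wx}=j_x\circ\sigma(w)^{-1}$ for $w\in F$. Adjacent vertices of $T$ then have close palettes.

Color $v\in V(\widetilde G)$ with $j_{\tilde f(v)}(\kappa(v))$. This coloring is proper. It is invariant under $\pi_1(S)$ because $\rho=\sigma\circ\psi$, so it descends to $G$. ∎

**Lemma 10.** For every map $H$ on $S$, every homomorphism $\rho:\pi_1(S)\to S_3$ factors through a homomorphism $\psi$ to the free group $F(a,t)$ such that $\|\psi(\gamma)\|\le8\ell_H(\gamma)$ for all $\gamma$.

*Proof.* If $\rho$ takes values in $A_3\cong\mathbb Z_3$, use (F3) to represent it by an integral cocycle $z$ on $H$ with $|z|\le2$. Then put $\psi(\gamma)=a^{z(\gamma)}$.

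Otherwise, represent the sign of $\rho$ by a $\mathbb Z_2$-valued cocycle $\epsilon$ on $H$. Mark one point on each edge with $\epsilon=1$, and two points on every other edge. Each face has an even number of marks on its boundary, counted with multiplicity. Join these in pairs by disjoint arcs inside the face, so as to minimize the total number of closed curves formed.

Suppose a face contains arcs of different curves. Then two such arcs border a common region of that face, and reconnecting them merges two curves. So all arcs in a face belong to one curve. Since every edge is marked, we obtain a single simple closed curve $\alpha$. A closed walk crosses $\alpha$ an odd number of times exactly when its image under $\rho$ is odd. In particular, $\alpha$ is non-separating.

Choose standard generators $a_1,b_1,\dots,a_g,b_g$ of $\pi_1(S)$ such that $a_1$ represents $\alpha$, $b_1$ crosses $\alpha$ once, and the others can be made disjoint from $\alpha$. Then $\rho(b_1)$ is a transposition, and all other generators map into the abelian group $A_3$. The relation $\prod_i[a_i,b_i]=1$ shows that $\rho(a_1)\in A_3$ commutes with a transposition. Hence $\rho(a_1)=1$.

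Cut $S$ along $\alpha$ and collapse each of the two boundary circles to a point, obtaining a closed orientable surface $\widehat S$. The edges of $H$, cut at their marks, form a map $\widehat H$ on $\widehat S$. Join the two new points by an extra arc $I$.

The space $\widehat S\cup I$ is homotopy equivalent to $S$ with $\alpha$ collapsed to a point. Since $\rho(a_1)=1$, the homomorphism $\rho$ factors through
$$\pi_1(\widehat S\cup I)=\pi_1(\widehat S)*\langle\tau\rangle,$$
where $\tau$ traverses $I$ once. On the first factor, $\rho$ takes values in $A_3$. By (F3), it is represented there by an integral cocycle $z$ on $\widehat H$ with $|z|\le2$.

Label each directed edge $e$ of $\widehat H$ by $a^{z(e)}$, and label $I$ by $t$. Reading labels defines $\psi$, and $\psi(\tau)=a^ita^j$ for some integers $i,j$. Let $\sigma(a)$ be the 3-cycle corresponding to $1\in\mathbb Z_3$, and choose $\sigma(t)$ so that $\sigma(a^ita^j)=\rho(\tau)$. Then $\rho=\sigma\circ\psi$.

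Each edge of $H$ becomes at most three edges of $\widehat H$ and at most two traversals of $I$. Its label therefore has length at most 8. ∎

**Proof of Theorem 1(a).** Apply Lemma 10 to the monodromy of $G$ and the map $H$ from Theorem 4. Then Lemma 9 applies with $\lambda=8\delta(G)<1/4$. ∎

## 6. Optimality

The lower bounds come from the usual source, graphs of large girth and large chromatic number.

**Proposition 11.** For every $k\ge3$ there is $c>0$ such that, for infinitely many $g$, the surface $S$ has:

- (a) a quadrangulation and an Eulerian triangulation, each with edge-width at least $c\log g$ and chromatic number greater than $k$;
- (b) quadrangulations $G$ of arbitrarily large edge-width with $1/\phi_c(G^*)-1/\chi_c(G)>c\log g/(6\,\mathrm{ew}(G))$.

*Proof.* By Erdős [6], for some $c>0$ there are arbitrarily large $n$-vertex graphs $X$ with chromatic number greater than $k$ and girth $\ell\ge2c\log n$. Passing to critical subgraphs, we may take them connected and of minimum degree at least three.

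Thicken $X$ to an orientable surface with boundary, and take its double. The genus is $g=|E(X)|-n+1$, which lies between $n/2$ and $n^2$. The complement of $X$ and its mirror image $X'$ consists of cylinders. Fill each with a cylindrical square grid of height $\ell$.

A cycle shorter than $\ell$ misses $X$ or $X'$, say $X'$. Projecting along the cylinders turns it into a homotopic closed walk in $X$ of no greater length, which is contractible. So this quadrangulation has edge-width at least $\ell\ge c\log g$. Adding a vertex in each face, joined to its four corners, gives an Eulerian triangulation of the same edge-width. This proves (a).

For (b), first replace each edge of $X$ by a path of odd length $t$. The genus is unchanged, $\phi_c(G^*)=2$, and $\mathrm{ew}(G)\ge ct\log g$. Suppose adjacent vertices of $G$ could be placed at distance at least $1/2-1/(6t)$ in $\mathbb R/\mathbb Z$. Then adjacent vertices of $X$ would be at distance at least $1/3$, which is impossible. Hence $1/2-1/\chi_c(G)>1/(6t)$. ∎

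## 7. The exact threshold on the torus

Let $G$ be an Eulerian triangulation of the torus with $\mathrm{ew}(G)\ge8$. We work in the plane $H^1(S;\mathbb R)$, with lattice $H^1(S;\mathbb Z)$. Like [3], we use Schrijver's polygon [14]. The new ingredient is a second polygon, which is an affine image of the Newton polygon of perfect matchings of $G^*$ (see [11]).

### 7.1 The first polygon

Let $P$ be the set of classes of cocycles with $|\xi|\le1$. It is centrally symmetric, and by (F2) its vertices are lattice points. Moreover,
$$\max_{\xi\in P}\xi(\gamma)\ge8\qquad\text{for every nonzero }\gamma\in H_1(S;\mathbb Z).\tag{1}$$
Indeed, by linear programming duality, this maximum is the least $\ell_1$-norm of a real 1-cycle in the class $\gamma$. The face–edge incidence matrix is totally unimodular, so an integral 1-cycle attains the minimum. Its support contains a non-contractible cycle.

The next lemma is a form of the planar flatness theorem for symmetric bodies (compare [1]).

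**Lemma 12.** The lattice has a basis $u,v$ with $4u,\,4v,\,4(u-v)\in P$.

*Proof.* Let $N$ be the norm with unit ball $P$. Choose a basis minimizing $N(u)+N(v)$, with signs such that $\mu:=N(u-v)\le N(u+v)$. By minimality, $N(u),N(v)\le\mu$.

Use coordinates $x,y$ in this basis. The polygon $\mu P$ contains $\pm u$ and $\pm v$, and none of $(\pm1,\pm1)$ is in its interior. Separating lines give $a,b\in[0,1]$ such that, on $\mu P$,
$$|ax+(1-a)y|\le1,\qquad|bx-(1-b)y|\le1.$$
After exchanging $x$ and $y$ if necessary, $a+b\le1$. Eliminating $x$ gives $(a+b-2ab)|y|\le a+b$. Since $4ab\le(a+b)^2\le a+b$, we get $|y|\le2$. (If $a=b=0$, then $|y|\le1$ directly.) By (1), $8\mu\le2$. ∎

Identify the lattice with $\{(x,y,z)\in\mathbb Z^3:x+y+z=0\}$ by $u=(1,0,-1)$ and $v=(0,1,-1)$. Then $P$ contains all permutations of $(4,-4,0)$. Furthermore,
$$\text{for each coordinate, }P\text{ contains a lattice point where that coordinate is }-8.\tag{2}$$
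To see this for $z$, use (1) to find a vertex $p$ of $P$ with $z=-h\le-8$. We may assume $h\ge9$. The triangle with vertices $p$ and $\pm(4,-4,0)$ meets the line $z=-8$ in the segment
$$8p_x-4(h-8)\le hx\le8p_x+4(h-8).$$
This range for $hx$ contains $8(h-8)+1\ge h$ consecutive integers, so $x$ can be chosen integral.

Since $\pi_1(S)$ is abelian, the image of the monodromy has order 1, 2 or 3. If the order is 1, then $G$ is 3-colorable. If it is 2, the monodromy is the reduction modulo 2 of some $\psi\in\{u,v,u-v\}$. As $4\psi\in P$, we have $|\psi(\gamma)|\le\ell_G(\gamma)/4$, and the second case of Lemma 9 applies with $F=\mathbb Z$. So assume the order is 3.

### 7.2 The second polygon

Take the colors of $\widetilde G$ in $\mathbb Z_3$, and direct each edge from color $i$ to color $i+1$. This orientation descends to $G$, and every face becomes a directed triangle. The dual graph is bipartite, with the clockwise and counterclockwise faces as its two sides. Let $c\ne0$ be the class of the $\mathbb Z_3$-valued cocycle equal to 1 on every forward edge.

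Let $Q$ be the set of classes of cocycles with $\xi\le1$ on every forward edge. Clearly $P\subseteq Q$. Such cocycles also satisfy $\xi\ge-2$ on forward edges, so
$$-\tfrac12Q\subseteq Q.\tag{3}$$
The substitution $\xi=1-3\mu$ identifies these cocycles with the fractional perfect matchings $\mu$ of $G^*$. Since $G^*$ is bipartite, these are convex combinations of perfect matchings. So $Q$ is a polygon whose vertices are lattice points congruent to $c$ modulo 3.

Call a lattice point *good* if it is congruent to $c$ modulo 3 and to 0 modulo 4. If $Q$ contains a good point, then $G$ is 4-colorable. Indeed, represent the point by $\xi\le1$, and consider the cochain equal to $(4-\xi)/12$ on forward edges. These values lie in $[1/4,1/2]$, and the sum along every closed walk is an integer. Thus $\chi_c(G)\le4$.

Assume, then, that $Q$ has no good point. By Lemma 12, $c$ is none of $\pm u,\pm v,\pm(u-v)$ modulo 3. After negating both $u$ and $v$ if necessary, $c\equiv(1,1,1)$. Put
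$$(X,Y,Z)=\tfrac13(x+8,\,y+8,\,z+8),$$
and let $R$ be the image of $Q$. It is a polygon with integer vertices in the plane $X+Y+Z=8$. The permutations of $(4,4,0)$ correspond to good points. So Lemma 12, (3) and (2) give:

- **(i)** $R$ contains every permutation of $(4,\frac83,\frac43)$ and no permutation of $(4,4,0)$.
- **(ii)** If $q\in R$, then $(4,4,4)-q/2\in R$.
- **(iii)** For each coordinate, $R$ contains a point $p\in(\frac13\mathbb Z)^3$ where that coordinate is 0, together with $\bar p=(\frac{16}3,\frac{16}3,\frac{16}3)-p$.

**Lemma 13.** Up to a permutation of coordinates, $R$ is the triangle with vertices
$$a_1=(2,7,-1),\qquad a_2=(-1,2,7),\qquad a_3=(7,-1,2).$$

*Proof.* Below, "integer point" means an integer point of $R$. A linear inequality that holds at all integer points holds on all of $R$.

Write $Z\to X$ if no point of $R$ has both $Z\le0$ and $X\ge4$, and similarly for other pairs of coordinates. If $Z\to X$ fails, joining an offending point to $(4,\frac83,\frac43)$ gives a point with $Z=0$ and $X\ge4$. If $Z\to Y$ also fails, there is likewise a point with $Z=0$ and $Y\ge4$. Then $(4,4,0)\in R$, contrary to (i).

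So each coordinate has an arrow to another. After permuting coordinates,
$$Y\to Z,\qquad Z\to X,\qquad\text{and either }X\to Y\text{ or }X\to Z.$$

An integer point with $Z\le0$ has $X\le3$. It also has $Y\le7$, since otherwise (ii) would contradict $Y\to Z$. Therefore:

- **(∗)** An integer point with $Z<0$ either equals $a_1$ or has $X=3$.

Taking midpoints with $a_1$ and using $Z\to X$ gives:

- **(∗∗)** If $a_1\in R$, then every integer point with $Z=1$ has $X\le5$.

**Case 1: $X\to Y$.** This case is symmetric under cyclic shifts of the coordinates. Take $p=(0,\beta,8-\beta)$ from (iii). Then $\beta<4$, so $\beta\le\frac{11}3$. The point $\bar p$ has $X=\frac{16}3$ and $Z=\beta-\frac83\le1$.

No integer point has $X=3$ and $Z<0$, since its midpoint with $\bar p$ would violate $Z\to X$. By (∗) and symmetry, the only possible integer points with a negative coordinate are $a_1,a_2,a_3$. The permutations of $(8,0,0)$ are excluded by (i) and (ii). So all coordinates are at most 7.

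We claim that $\beta>3$.

- If $a_1\notin R$, all integer points satisfy $4Z\ge X-3$. At $\bar p$ this gives $\beta\ge\frac{13}4$.
- If $a_1\in R$, the point $\frac25a_1+\frac35\bar p$ has $X=4$, and hence $Z>0$. This gives $\beta>\frac{10}3$.

If $a_2\notin R$, then $X\ge0$ on $R$. So $p$ is a convex combination of integer points with $X=0$. These have $Y\le3$, contradicting $\beta>3$. Hence $a_2\in R$, and by symmetry $a_1,a_3\in R$.

Integer points with $Z=-1$, $Z=0$, $Z=1$ and $Z\ge2$ now have $X$ at most $2$, $3$, $5$ and $7$, respectively, using (∗∗). So $5Z\ge3X-11$ on $R$. This inequality and its cyclic shifts define the triangle $a_1a_2a_3$, which therefore equals $R$.

**Case 2: $X\to Z$.** We derive a contradiction. Take $p=(\alpha,8-\alpha,0)$ from (iii), so that $\alpha\le\frac{11}3$. The point $\bar p$ has $Y=\alpha-\frac83$ and $Z=\frac{16}3$.

Integer points with $Z\ge4$ have $X,Y\ge1$. So $Z\le6$ on $R$, and $\bar p\in R$ forces $t=(1,1,6)\in R$.

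Let $q$ be an integer point with $Y<0$. It has $Z\le1$, since otherwise its midpoint with $t$ would violate $Y\to Z$. So it has $X\ge8$, and then $Z=1$ by $Z\to X$. The point $\frac25q+\frac35t$ has $Z=4$, and hence $Y>0$. This forces $q=(8,-1,1)$.

Integer points with $Y=0$ have $Z\le3$. It follows that $5Y\ge2Z-7$ at all integer points. At $\bar p$ this gives $\alpha\ge\frac{17}5$, so $\alpha=\frac{11}3$.

By (iii), there is an integer point $w$ with $X\ge6$. It has $Y\ge0$ or equals $(8,-1,1)$, so it has $Z\le2$. If an integer point $q$ had $X=3$ and $Z<0$, then $\frac23q+\frac13w$ would violate $Z\to X$. By (∗), only $a_1$ can be an integer point with $Z<0$. Since $\alpha>3$, we must have $a_1\in R$.

Integer points with $Z=-1$, $Z=0$, $Z=1$ and $Z\ge2$ now have $X$ at most $2$, $3$, $5$ and $6$, respectively. So $3Z\ge2X-7$ on $R$. At $p$ this gives $\alpha\le\frac72$, a contradiction. ∎

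### 7.3 The exceptional triangle

In the original coordinates, suitably permuted, Lemma 13 says that $Q$ is the triangle
$$8x+5y\le49,\qquad-5x+3y\le49,\qquad-3x-8y\le49.$$
By (F1), $Q$ is also defined by the inequalities $\xi(C)\le|C|$, where $C$ ranges over the directed cycles of $G$. Each side of $Q$ must come from one of these inequalities. A non-contractible cycle on the torus has a primitive homology class. Hence $G$ has cycles $C_1,C_2,C_3$ of length 49, with classes
$$(8,5),\qquad(-5,3),\qquad(-3,-8).$$

Any two of these classes have algebraic intersection number $\pm49$. Each component of $C_i\cap C_j$ contributes at most 1 in absolute value. So the three cycles have the same 49 vertices, share no edge, and cross pairwise at every vertex. Their union $\Gamma$ is a simple 6-regular graph. By Euler's formula, it triangulates the torus.

Make the faces of $\Gamma$ equilateral. The torus becomes flat, and each $C_i$ is a closed geodesic. Each edge of $C_i$ is therefore a translation by $[C_i]/49$. Modulo 49,
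$$30\cdot(8,5)\equiv(-5,3),\qquad18\cdot(8,5)\equiv(-3,-8).$$
Numbering the vertices along $C_1$ thus identifies $\Gamma$ with the Cayley graph of $\mathbb Z_{49}$ with generators $\pm1,\pm18,\pm19$. This graph has the following partition into four independent sets:
$$\begin{aligned}
&\{1,4,7,9,11,13,16,21,24,33,45,48\},\\
&\{2,6,15,18,23,26,28,31,35,38,40,43\},\\
&\{10,14,19,22,25,27,30,34,36,39,42,47\},\\
&\{0,3,5,8,12,17,20,29,32,37,41,44,46\}.
\end{aligned}$$

The part of $G$ in any closed face of $\Gamma$ lifts to $\widetilde G$, so it is 3-colorable. Rename its colors to agree with those on the bounding triangle. This extends the 4-coloring of $\Gamma$ to $G$ and completes the proof of Theorem 3. ∎

## 8. A remaining question

Theorem 1(b) does not cover all triangle-free graphs. We do not know whether edge-width $O(\log g)$ suffices to 3-color them on orientable surfaces.

## References

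1. G. Averkov and C. Wagner, Inequalities for the lattice width of lattice-free convex sets in the plane, *Beitr. Algebra Geom.* 53 (2012).
2. C. Bang, Z. Dvořák, E. Heath and B. Lidický, Embedded graph 3-coloring and flows, arXiv:2303.05583.
3. M. Briański, D. Král', A. Lamaison and X. Shu, Four-coloring Eulerian triangulations of the torus, arXiv:2409.19165.
4. V. Delecroix, O. Fontaine and A. de Mesmay, On the size of $k$-irreducible triangulations, arXiv:2603.20030.
5. M. DeVos, L. Goddyn, B. Mohar, D. Vertigan and X. Zhu, Coloring-flow duality of embedded graphs, *Trans. Amer. Math. Soc.* 357 (2005).
6. P. Erdős, On circuits and subgraphs of chromatic graphs, *Mathematika* 9 (1962).
7. A. Filtser, Steiner point removal with distortion $O(\log k)$, arXiv:1706.08115.
8. S. Francaviglia and A. Martino, Metric properties of Outer space, *Publ. Mat.* 55 (2011).
9. J. P. Hutchinson, Three-coloring graphs embedded on surfaces with all faces even-sided, *J. Combin. Theory Ser. B* 65 (1995).
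10. J. P. Hutchinson, R. B. Richter and P. Seymour, Colouring Eulerian triangulations, *J. Combin. Theory Ser. B* 84 (2002).
11. R. Kenyon, A. Okounkov and S. Sheffield, Dimers and amoebae, *Ann. of Math.* 163 (2006).
12. L. M. Lovász, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero 3-flows and modulo $k$-orientations, *J. Combin. Theory Ser. B* 103 (2013).
13. L. Postle and R. Thomas, Hyperbolic families and coloring graphs on surfaces, *Trans. Amer. Math. Soc. Ser. B* 5 (2018).
14. A. Schrijver, Graphs on the torus and geometry of numbers, *J. Combin. Theory Ser. B* 58 (1993).
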